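\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\ra}{\rightarrow}
\newcommand{\rea}[1]{|{#1}|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Hypercovers and Barycentric Subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Dugger and Isaksen that an
arbitrary topological space is the homotopy colimit of any of its open
hypercovers.  The proof lifts a ball directly into the homotopy colimit,
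using one Lebesgue number in each dimension.  It applies without change
to hypercovers by locally split maps.
\end{abstract}

\maketitle


\section{Introduction}

Let $\eps\colon U_*\ra X$ be an augmented simplicial space.  A point of
$U_k$ has a boundary, which lies in the \dfn{matching space} $M_k$.  Here
$M_0=X$, and for $k\geq 1$ the space $M_k\subseteq (U_{k-1})^{k+1}$
consists of the tuples $(y_0,\ldots,y_k)$ which lie over a single point
of $X$ and, when $k\geq 2$, satisfy $d_iy_j=d_{j-1}y_i$ for $i<j$.  The
boundary map
\[ \partial\colon U_k\ra M_k \]
is $\eps$ for $k=0$ and $(d_0,\ldots,d_k)$ otherwise.  One calls $U_*$ an
\dfn{open hypercover} of $X$ if each boundary map has the form
$\coprod_a V_a\ra M_k$, up to isomorphism, for an open cover $\{V_a\}$ of
$M_k$.  Our goal is a direct proof of the following result of Dugger and
Isaksen \cite[Th.~1.2]{DI}.

\begin{thm}
\label{th:open}
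Let $X$ be any topological space.  For every open hypercover $U_*$ of
$X$, the augmentation induces a weak equivalence $\hocolim U_*\ra X$.
\end{thm}

The proof uses only that every point of $M_k$ has an open neighborhood
over which $\partial$ admits a section.  An augmented simplicial space
with this property for all $k\geq 0$ is a \dfn{generalized hypercover}.
So what we actually prove is the stronger statement
\cite[Prop.~4.10]{DI}:

\begin{thm}
\label{th:main}
The same conclusion holds for every generalized hypercover of $X$.
\end{thm}

Here is the idea.  We want to lift a map from a triangulated ball into $X$
to the homotopy colimit.  To do so it is enough to lift the closed star of
each $k$-simplex to $U_k$, compatibly with faces.  Suppose this has been
done below dimension $k$.  The lifts belonging to the faces of a
$k$-simplex then define a map from its star to $M_k$, and this map lifts
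to $U_k$ on all sufficiently small subsets.  So we subdivide until the
stars are small.  The earlier choices are not lost, because each new
simplex can inherit the lift of its image under the last vertex map.
After finitely many steps we reach the dimension of the ball.  This
induction is carried out in Section~\ref{se:stars}, and the theorem is
deduced in Section~\ref{se:hocolim}.

The known proofs are less direct.  Dugger and Isaksen first treat \v{C}ech
complexes, using a local criterion for weak equivalences and a theorem on
realizations of non-cofibrant simplicial spaces.  They reach bounded
hypercovers by a bisimplicial retract argument, unbounded ones through
coskeleta, and generalized ones through the localization theory of
\cite{DHI}.  Lurie \cite[Sec.~A.3]{L2} starts from the small simplices
theorem, extends the singular functor to the $\infty$-topos of sheaves on
$X$, and shows that the extension inverts $\infty$-connective maps.
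Clough \cite[Sec.~6.3.2]{C} obtains the theorem by descent, after
identifying singular homotopy types with shapes in an $\infty$-topos of
sheaves on manifolds.  The argument below needs no sheaf theory, no
point-set analysis of $\rea{U_*}$, and no prior treatment of the \v{C}ech
case.  Beyond the Lebesgue number lemma it uses the three general facts
listed in Section~\ref{se:conv}, none of which concerns covers.

The ingredients have a history.  Subdividing until simplices are small is
the classical proof of excision.  Refining a hypercover by an ordinary
cover, one level at a time, is also a known technique on paracompact
spaces.  Its basic step is \cite[Lem.~7.2.3.5]{L1}, which Glass and
Minichiello \cite{GM} have recently applied to compare \v{C}ech descent
with hyperdescent.  This is the closest earlier work, and our
Proposition~\ref{pr:extend} is a relative, polyhedral form of that
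refinement.  Weiss's lemma on microfibrations \cite[Lem.~2.2]{W} is a
related way of passing from local lifts to global ones.  The contribution
here is to carry out the refinement on a test ball, using closed stars, so
that the result is already a map into the homotopy colimit.

\subsection{Conventions and standard facts}
\label{se:conv}

Spaces are arbitrary, with no separation or compact generation
hypotheses.  We write $\Delta^m$ for the topological simplex and
$\Delta[m]$ for the simplicial one.  A simplicial operator
$\theta\colon[m]\ra[l]$ induces maps $\theta_*\colon\Delta^m\ra\Delta^l$
and $U(\theta)\colon U_l\ra U_m$.

A \dfn{complex} is a finite simplicial complex with a partial order on its
vertices which is total on each simplex.  We regard a complex $K$ as a
simplicial set, so $K_m$ is the finite set of weakly increasing lists of
$m+1$ vertices that span a simplex.  In particular, simplices are allowed
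to be degenerate.  Each $\tau\in K_m$ has an affine characteristic map
$\chi_\tau\colon\Delta^m\ra\rea{K}$, with image $\rea{\tau}$.  Since faces
of nondegenerate simplices are nondegenerate, a simplicial map out of $K$
can be specified by giving its values on the nondegenerate simplices,
compatibly with faces.

A \dfn{subdivision} $K'$ of $K$ always means an iterated barycentric
subdivision, with barycenters ordered by inclusion of simplices.  We
identify $\rea{K'}$ with $\rea{K}$, and write $L'$ for the induced
subdivision of a subcomplex $L$.  Sending the barycenter of each simplex
to its last vertex, and iterating, gives a simplicial map
$\lambda\colon K'\ra K$.  It satisfies $\lambda(L')\subseteq L$ for every
subcomplex $L$.

We use the following three facts.

\begin{enumerate}[(A)]
\item \emph{The diagonal.}  The homotopy colimit of a simplicial object in
simplicial sets is naturally weakly equivalent to its diagonal
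\cite[XII.4.3]{BK}.  As in \cite{DI}, homotopy colimits of spaces are
formed after cofibrant replacement, for which we take $\rea{\Sing(-)}$.
So the map $\hocolim U_*\ra X$ is modelled by
\[ p\colon\rea{D}\ra X, \]
where $D$ is the diagonal of $\Sing U_*$.  Explicitly, $D_m$ is the set of
continuous maps $s\colon\Delta^m\ra U_m$, the operators are
$\theta^*s=U(\theta)\circ s\circ\theta_*$, and $p$ is given on the simplex
$s$ by $\eps\circ s$.

\item \emph{Simplicial approximation} \cite{K,J}.  If $L$ is a complex and
$Y$ is a simplicial set, then every map $\rea{L}\ra\rea{Y}$ is homotopic
to the realization of a simplicial map $L'\ra Y$, for some subdivision
$L'$.

\item \emph{Detecting weak equivalences.}  A \dfn{lifting problem} for a
map $p\colon E\ra X$ is a pair of maps $f\colon B^n\ra X$ and
$\gamma\colon S^{n-1}\ra E$ with $p\gamma=f|_{S^{n-1}}$, where $B^n$ is
the $n$-ball and $n\geq 0$.  It is \dfn{solvable} if $\gamma$ extends to a
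lift of $f$.  If every lifting problem is homotopic, through lifting
problems, to a solvable one, then $p$ is a weak equivalence.  Indeed, the
condition says that the mapping cylinder of $p$ is $n$-connected relative
to $E$ for all $n$ (see \cite[Sec.~6.7]{tD}).
\end{enumerate}


\section{Lifting over stars}
\label{se:stars}

This section contains the only step in which the hypercover condition is
used.  Fix a generalized hypercover $U_*\ra X$, a complex $K$, and a map
$f\colon\rea{K}\ra X$.

The closed \dfn{star} $\St_K(\tau)$ of a simplex $\tau$ is the union of
all $\rea{\sigma}$, for $\sigma\in K$, which contain $\rea{\tau}$.  It is
compact, and it is contained in the star of each face of $\tau$.  If
$\tau$ is a simplex of a subdivision $K'$ and $\sigma$ is a simplex of
$K$, then
\begin{equation}
\label{eq:carrier}
\rea{\tau}\subseteq\rea{\sigma}
\quad\Longrightarrow\quad
\rea{\lambda\tau}\subseteq\rea{\sigma}\subseteq\St_K(\lambda\tau).
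\end{equation}
Any simplex of $K'$ containing $\tau$ lies in some such $\sigma$, and
therefore
\begin{equation}
\label{eq:star}
\St_{K'}(\tau)\subseteq\St_K(\lambda\tau).
\end{equation}

\begin{defn}
Let $J$ be a set of simplices of $K$ which is closed under the face
operators.  A \dfn{star lift} of $f$ on $J$ is a family of continuous maps
\[ u_\tau\colon\St_K(\tau)\ra U_m \qquad (\tau\in J\cap K_m,\ m\geq 0) \]
such that $\eps u_\tau=f$ and $d_iu_\tau=u_{d_i\tau}$ on $\St_K(\tau)$.
\end{defn}

No compatibility with degeneracies is required.  By (\ref{eq:star}), a
star lift $u$ on $J$ pulls back to a star lift $\lambda^*u$ on the subset
$\lambda^{-1}J$ of $K'$: we let $(\lambda^*u)_\tau$ be the restriction of
$u_{\lambda\tau}$ to $\St_{K'}(\tau)$.  Write $K_{\leq k}$ for
$K_0\cup\cdots\cup K_k$.

\begin{prop}
\label{pr:extend}
Let $u$ be a star lift of $f$ on a subcomplex $L\subseteq K$.  For every
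$k\geq -1$ there is a subdivision $K'$ and a star lift $v$ of $f$ on
$L'\cup K'_{\leq k}$ which agrees with $\lambda^*u$ on $L'$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=-1$ being vacuous.  Pullbacks
compose, so after replacing $K$ by a subdivision we may assume that $u$ is
defined on $L\cup K_{\leq k-1}$.  For each $\sigma\in K_k$, the lifts on
the faces of $\sigma$ give a map
\[ b_\sigma=(u_{d_0\sigma},\ldots,u_{d_k\sigma})\colon
   \St_K(\sigma)\ra M_k. \]
(For $k=0$ let $b_\sigma$ be the restriction of $f$.)  This does land in
$M_k$, since all its components lie over $f$, and since for $k\geq 2$ and
$i<j$ we have
$d_iu_{d_j\sigma}=u_{d_id_j\sigma}=u_{d_{j-1}d_i\sigma}
=d_{j-1}u_{d_i\sigma}$ on $\St_K(\sigma)$.

Embed $\rea{K}$ linearly in a Euclidean space.  The map $\partial$ has
local sections, the stars are compact, and $K_k$ is finite.  So the
Lebesgue number lemma gives $\delta>0$ such that each $b_\sigma$ lifts to
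$U_k$ on every subset of $\St_K(\sigma)$ of diameter less than $\delta$.
Choose $K'$ so fine that all its stars have diameter less than $\delta$.

On $L'\cup K'_{\leq k-1}$ set $v=\lambda^*u$.  For each remaining
$\tau\in K'_k$, let $v_\tau$ be a lift of $b_{\lambda\tau}$ on the small
set $\St_{K'}(\tau)\subseteq\St_K(\lambda\tau)$.  On this set
$\eps v_\tau=f$ and
$d_iv_\tau=u_{d_i\lambda\tau}=u_{\lambda d_i\tau}=v_{d_i\tau}$, so $v$ is
a star lift.
\end{proof}


\section{The hypercovering theorem}
\label{se:hocolim}

We now prove Theorem~\ref{th:main}.  We first record how to pass between
star lifts and simplicial maps into $D$, which is a matter of restricting
and gluing.  Say that a simplicial map $g\colon P\ra D$ \dfn{lies over}
$F\colon\rea{P}\ra X$ if $p\rea{g}=F$, that is, if
$\eps\circ g(\omega)=F\circ\chi_\omega$ for all simplices $\omega$.

\begin{lemma}
\label{le:translate}
Let $K$ be a complex and let $f\colon\rea{K}\ra X$ be a map.
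\begin{enumerate}[(a)]
\item Let $u$ be a star lift of $f$ on $J$, and let $P$ be a complex.
Suppose given a simplicial map $\mu\colon P\ra K$ and a continuous map
$\phi\colon\rea{P}\ra\rea{K}$, with $\mu\omega\in J$ and
$\phi(\rea{\omega})\subseteq\St_K(\mu\omega)$ for all nondegenerate
$\omega\in P$.  Then the formula
\[ \omega\mapsto u_{\mu\omega}\circ\phi\circ\chi_\omega
   \qquad(\omega\text{ nondegenerate}) \]
defines a simplicial map $P\ra D$ lying over $f\phi$.

\item Let $L\subseteq N\subseteq K$ be subcomplexes such that every
simplex meeting $\rea{L}$ belongs to $N$.  If $g\colon N\ra D$ lies over
$f|_{\rea{N}}$, then there is a star lift $u$ of $f$ on $L$ with
$u_\tau\circ\chi_\tau=g(\tau)$ for all $\tau\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the formula commutes with faces because
$d_iu_{\mu\omega}=u_{\mu d_i\omega}$ on $\St_K(\mu\omega)$.  It lies over
$f\phi$ because $\eps u_{\mu\omega}=f$.

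For (b), fix $\tau\in L$.  A nondegenerate simplex $\sigma$ with
$\rea{\sigma}\supseteq\rea{\tau}$ belongs to $N$, and
$\tau=\theta^*\sigma$ for a unique operator $\theta$.  Define $u_\tau$ on
$\rea{\sigma}$ by
\[ u_\tau\circ\chi_\sigma=U(\theta)\circ g(\sigma). \]
If $\rho=\iota^*\sigma$ is a face of $\sigma$ with $\tau=\eta^*\rho$, then
$\theta=\iota\eta$ and so
$U(\theta)\circ g(\sigma)\circ\iota_*=U(\eta)\circ g(\rho)$.  Thus the
definition on $\rea{\sigma}$ restricts to the one on $\rea{\rho}$, and the
pieces glue to a continuous map on $\St_K(\tau)$.  The identities
$\eps u_\tau=f$ and $d_iu_\tau=u_{d_i\tau}$ hold on each $\rea{\sigma}$ by
the defining formula.  Finally,
$u_\tau\circ\chi_\tau=U(\theta)\circ g(\sigma)\circ\theta_*=g(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By (A) and (C), it suffices to deform an arbitrary lifting problem
$(f,\gamma)$ for $p\colon\rea{D}\ra X$ into a solvable one.

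First we make the boundary data simplicial.  By (B) and the homotopy
extension property of $S^{n-1}\subseteq B^n$, we may assume that
$S^{n-1}=\rea{L}$ and $\gamma=\rea{g}$ for a simplicial map
$g\colon L\ra D$.  Triangulate $B^n$ by the complex $K$ obtained from the
collar $N=L\times\Delta[1]$ by coning off $L\times\{1\}$, with the cone
point ordered last.  The boundary of $K$ is $L=L\times\{0\}$.  (If $n=0$
then $L$ is empty and $K$ is a point.)  After a homotopy of $f$ relative
to the boundary, we may assume that $f$ is constant along the lines of the
collar.  Then $g\circ\pr\colon N\ra D$ lies over $f|_{\rea{N}}$, so
Lemma~\ref{le:translate}(b) gives a star lift $u$ of $f$ on $L$ with
$u_\tau\chi_\tau=g(\tau)$.

Next we lift the ball.  Proposition~\ref{pr:extend}, with $k=n$, gives a
subdivision $K'$ and a star lift $v$ which agrees with $\lambda^*u$ on
$L'$ and is defined on all nondegenerate simplices of $K'$.  Apply
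Lemma~\ref{le:translate}(a) to $v$, with $\mu$ and $\phi$ the identity
maps.  We obtain $h\colon K'\ra D$ lying over $f$, with
$h(\tau)=u_{\lambda\tau}\chi_\tau$ for nondegenerate $\tau\in L'$.  In
particular, the lifting problem $(f,\rea{h}|_{\rea{L}})$ is solvable.

It remains to connect this problem to $(f,\rea{g})$.  The map
$\rea{\lambda}$ takes each simplex of $K$ into itself, so there is a
straight-line homotopy
\[ H_t(y)=(1-t)\,y+t\,\rea{\lambda}(y) \qquad (y\in\rea{K}) \]
which does the same.  Apply Lemma~\ref{le:translate}(a) to $u$, with
\[ P=L'\times\Delta[1],\qquad \mu=\lambda\circ\pr,\qquad
   \phi(y,t)=H_t(y). \]
The hypothesis holds by (\ref{eq:carrier}): if $\pr\omega=\tau$ and
$\rea{\tau}\subseteq\rea{\sigma}$ with $\sigma\in K$, then
$\phi(\rea{\omega})\subseteq\rea{\sigma}\subseteq\St_K(\lambda\tau)$.  We
get a simplicial homotopy $G\colon L'\times\Delta[1]\ra D$ lying over
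$f\phi$.  On a nondegenerate $\tau\in L'$ its two ends take the values
\[ u_{\lambda\tau}\chi_\tau=h(\tau)
   \qquad\text{and}\qquad
   u_{\lambda\tau}\rea{\lambda}\chi_\tau
   =u_{\lambda\tau}\chi_{\lambda\tau}=g(\lambda\tau). \]
So $(fH_t,\rea{G}_t)$ is a homotopy of lifting problems from
$(f,\rea{h}|_{\rea{L}})$ to $(f\rea{\lambda},\rea{g\lambda})$.  Since
$H_t$ preserves $\rea{L}$, the pairs $(fH_t,\rea{g}H_t|_{\rea{L}})$ form a
homotopy from $(f,\rea{g})$ to this same problem.  Hence $(f,\rea{g})$ is
homotopic to a solvable problem.
\end{proof}

An open covering map has local sections, so Theorem~\ref{th:open} follows.
The \v{C}ech case \cite[Th.~1.1, Cor.~1.3]{DI}, from which the original
proof starts, is now a consequence.

\begin{cor}
Suppose $E\ra X$ has a section near every point of $X$; for example,
$E=\coprod_a V_a$ for an open cover $\{V_a\}$.  Then $X$ is weakly
equivalent, via the augmentation, to the homotopy colimit of the
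simplicial space $[m]\mapsto E\times_X\cdots\times_X E$ \textup{(}$m+1$
factors\textup{)}.
\end{cor}

\begin{proof}
The boundary map is $E\ra X$ for $k=0$ and a homeomorphism for $k\geq 1$.
\end{proof}

\begin{remark}
For a lifting problem on $B^n$ we used local sections of
$\partial\colon U_k\ra M_k$ only for $k\leq n$.  If they are assumed to
exist only in this range, the same proof shows that $\hocolim U_*\ra X$ is
$n$-connected.
\end{remark}

\begin{remark}
Dugger and Isaksen also show that $\hocolim U_*\ra\rea{U_*}$ is a weak
equivalence for an open hypercover \cite[Th.~4.3]{DI}, so that
Theorem~\ref{th:open} can be restated using the point-set realization.
That comparison is a general property of simplicial spaces with free
degeneracies \cite[App.~A]{DI}.  We have neither used nor reproved it.
\end{remark}


\end{document}
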